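\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A local large deviation law for the order of a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_n(m)$ be the probability that a uniform random permutation of $[n]$ has order $m$. We identify a rate $\Phi_n(m)$ which governs this probability for all orders $m$, up to the largest possible one. The bound $p_n(m)\le e^{-(1+o(1))\Phi_n(m)}$ always holds. It is sharp for every $m$ after summing over the degrees up to $n$, and it is sharp as it stands unless there is an additive obstruction. We use it to estimate the probability of the most probable order exceeding a given size, and to show that $p_n(m)\le m^{-(2+o(1))\sqrt{\log\log n/\log n}}$ for all $m$, where the constant $2$ is best possible. We also obtain an asymptotic for the Rényi $q$-entropy of the order for $0<q<1$, the range left between the theorems of Erdős and Turán ($q=0$) and of Beker ($q\ge1$).
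\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\pi_n$ be a uniformly random element of the symmetric group $S_n$, and write
\[p_n(m)\coloneqq\P(\ord(\pi_n)=m).\]
The size of $\ord(\pi_n)$ has been studied for a long time. Landau \cite{landau} proved that its largest possible value $g(n)$ satisfies $\log g(n)\sim\sqrt{n\log n}$. Erdős and Turán \cite{et3} proved that $\log\ord(\pi_n)$ is asymptotically normal with mean $\frac12\log^2n$ and variance $\frac13\log^3n$, and Storm and Zeindler \cite{sz} refined this to local and large deviation estimates for the logarithm.

Much less is known about the individual probabilities $p_n(m)$. Wilf \cite{wilf} treated fixed $m$, while Warlimont \cite{warlimont} and Niemeyer and Praeger \cite{np} estimated the probability that the order divides $m$ for $m=n$ and for $n\le m=O(n)$ respectively. Acan, Burnette, Eberhard, Schmutz and Thomas \cite{abest} proved that $\sum_mp_n(m)^2=n^{-2+o(1)}$, and pointed out that there is no general understanding of $p_n(m)$. Beker \cite{beker1} then answered a question of Erdős and Turán \cite{et4} by showing that $\max_mp_n(m)\sim1/n$ and locating the maximum. In \cite{beker2} he found asymptotics for all Rényi entropies of $\ord(\pi_n)$ with parameter $q\ge1$. These results concern orders that are very small or, in the case of Shannon entropy, typical. Our aim is to describe $p_n(m)$, on the logarithmic scale, throughout the range $m\le g(n)$.

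Let $\cO_n$ be the set of orders of elements of $S_n$. For $m\in\cO_n$ with $m>1$, let $\kappa_n(m)$ be the least number of non-trivial cycles in an element of $S_n$ of order $m$. Let $\omega(m)$ be the number of distinct prime factors of $m$, and let $B_w$ be the $w$-th Bell number. We define
\[\Phi_n(m)\coloneqq\log\frac{m}{B_{\omega(m)}}+\kappa_n(m)\log\omega(m).\]
This has a simple interpretation. There are $B_{\omega(m)}$ ways to write $m$ as a product of pairwise coprime factors greater than $1$, and each of them is a cycle type of probability $1/m$ in some symmetric group. Asking that the factors fit into $n$ points turns out to cost a factor of about $\omega(m)$ for each cycle that is needed. The points that are left over must also be arranged in cycles. To measure how hard this is, let $J_n(m)$ be the least $J$ such that every integer in $[n]$ is a sum of at most $J$ divisors of $m$, with repetitions allowed.

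\begin{theorem}\label{thm:main}
As $m\to\infty$, uniformly over all $n$ such that $m\in\cO_n$, we have
\begin{align}
\sum_{r\le n}p_r(m)&=\exp\bigl(-(1+o(1))\Phi_n(m)\bigr),\label{eq:main1}\\
p_n(m)&=\exp\bigl(-(1+o(1))\Phi_n(m)+O(J_n(m)\log n)\bigr),\label{eq:main2}\\
\max_{a\le n}p_n(am)&=\exp\bigl(-(1+o(1))\Phi_n(m)+O(\log n)\bigr).\label{eq:main3}
\end{align}
\end{theorem}

There is no hypothesis on the size or the factorisation of $m$. By \eqref{eq:main1}, the upper bound in \eqref{eq:main2} holds without the term involving $J_n(m)$. In the lower bound this term is usually negligible, at every scale from well below the typical order up to $g(n)$.

\begin{corollary}\label{cor:pointwise}
As $n\to\infty$, the estimate
\begin{equation}\label{eq:pointwise}
p_n(m)=\exp\bigl(-(1+o(1))\Phi_n(m)\bigr)
\end{equation}
holds uniformly for those $m\in\cO_n$ which satisfy either of the following conditions:
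\begin{enumerate}[(i)]
\item $m$ has a divisor $d\ge n$ with no prime factor exceeding $\log m/\log^3n$;
\item $\log m\gg\log^2n$ and $m$ is divisible by all positive integers up to $2\log n$.
\end{enumerate}
Moreover, if $\eps>0$ is fixed and $\exp((\log n)^{1+\eps})\le x\le g(n)$, then \eqref{eq:pointwise} holds for the orders of all but a proportion $1/n$ of the elements of $S_n$ of order at least $x$.
\end{corollary}

\begin{remark}
The additive term in \eqref{eq:main2} cannot be omitted. If $m$ is prime and $n=m^2$, then $\Phi_n(m)=\log m$ and $J_n(m)\asymp m$. An element of order $m$ has at least $m$ cycles, so Fact \ref{fact:cauchy} below gives $p_n(m)\le\sum_{k\ge m}2^k/k!$. Thus $\log(1/p_n(m))\asymp J_n(m)\log n$ in this case.
\end{remark}

Our second result concerns the question of Erdős and Turán for orders of any prescribed size. Put
\[M(n,x)\coloneqq\max_{m\ge x}p_n(m).\]
It was shown in \cite[Proposition 3.1]{beker1} that $M(n,n^{1+\eps})=o(1/n)$.

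\begin{theorem}\label{thm:popular}
Let $n,x\to\infty$ with $x\le g(n)$, and put $u\coloneqq\log n/\log\log x$.
\begin{enumerate}[(i)]
\item If $u\to\infty$, then
\[\log\frac1{M(n,x)}\sim\log n+\Bigl(\frac{2\log\log\log x}{\log\log x}+\frac1u\Bigr)\log x.\]
\item If $u\to u_0\in[2,\infty)\setminus\{3,4,5,\ldots\}$, then
\[M(n,x)=x^{-1/(\lfloor u_0\rfloor-1)+o(1)}.\]
\end{enumerate}
\end{theorem}

Note that $u\ge2-o(1)$ by Landau's theorem. Part (i) shows that $M(n,x)$ remains $n^{-1+o(1)}$ precisely as long as $\log x=o(\log n\log\log n/\log\log\log n)$. In part (ii) the exponent is a step function of $u_0$; we do not study its behaviour at the jumps. We also obtain the optimal power bound for the point probabilities.

\begin{corollary}\label{cor:power}
The largest $\alpha_n$ such that $p_n(m)\le m^{-\alpha_n}$ for all $m\in\N$ satisfies
\[\alpha_n\sim2\sqrt{\frac{\log\log n}{\log n}}.\]
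\end{corollary}

Our third result concerns the Rényi entropy
\[H_q(n)\coloneqq\frac1{1-q}\log\sum_{m\in\cO_n}p_n(m)^q.\]
Erdős and Turán \cite{et4} proved that $H_0(n)\sim\frac{2\pi}{\sqrt6}\sqrt{n/\log n}$. Beker \cite{beker2} proved that $H_q(n)\sim\frac{q}{q-1}\log n$ for $q>1$, and that the Shannon entropy $H_1(n)$ is asymptotic to $\frac12\log^2n$. We deal with all remaining positive $q$. Let
\[\psi(v)\coloneqq\frac{-\log(1-e^{-v})}{v},\qquad I_q\coloneqq\int_0^\infty\psi(v)^q\,dv.\]

\begin{theorem}\label{thm:renyi}
For any fixed $q\in(0,1)$ we have
\[H_q(n)\sim\frac{2-q}{1-q}\Bigl(\frac{qn}{1-q}\Bigr)^{\frac{1-q}{2-q}}\Bigl(\frac{(2-q)I_q}{\log n}\Bigr)^{\frac1{2-q}}.\]
\end{theorem}

As a consequence, we can estimate the probability $p_n^{(j)}$ of the $j$-th most probable order. Since $\log|\cO_n|=n^{1/2+o(1)}$, the condition $\theta<1/2$ below is the natural one.

\begin{corollary}\label{cor:ranked}
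If $\log j/\log n\to\infty$ and $\log\log j/\log n\to\theta\in[0,1/2)$, then
\[p_n^{(j)}=j^{-\frac{1-\theta}{1-2\theta}+o(1)}.\]
\end{corollary}

The upper bound in Theorem \ref{thm:main} comes from applying simultaneously the two estimates \cite[Corollary 2.4 and Lemma 2.5]{beker1}, both of which have their origin in \cite{abest}. The main difficulty is the lower bound. We have to turn a single way of packing the prime power factors of $m$ into cycles into nearly as many as the upper bound allows, although there may be no room to spare. We do this by finding a monotone quantity which allows us to use the linear grouping method from the bin packing algorithm of Fernandez de la Vega and Lueker \cite{fvl}. A separate argument is needed when $m$ is close to a product of the first few primes. The first term in the brackets in Theorem \ref{thm:popular}(i) comes from the maximal order of $B_{\omega(m)}$, which is familiar from Oppenheim's problem on factorisations (see \cite{cep}). For Theorem \ref{thm:renyi} we use the exponential weights of Shepp and Lloyd \cite{sl}. As in the work of Goh and Schmutz \cite{gs} on the mean order, the main contribution comes from very atypical permutations. Here their cycle lengths are small multiples of large primes, and the point is to show that the other lengths contribute little because the order forgets how their factors were paired.

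Section \ref{sec:prelim} contains the basic estimates that we need. Theorems \ref{thm:main}, \ref{thm:popular} and \ref{thm:renyi} are proved in Sections \ref{sec:main}, \ref{sec:popular} and \ref{sec:renyi} respectively, each together with its corollary.

\bigskip
\noindent\textbf{Notation.} The statements $A\ll B$, $B\gg A$ and $A=O(B)$ all mean that $|A|\le CB$ for a constant $C$, whose dependence on parameters is shown by subscripts. We write $A\asymp B$ if $A\ll B\ll A$, and $A\sim B$ if $A/B\to1$. Throughout, $L\coloneqq\log n$. We write $\tau(m)$ for the number of divisors of $m$ and put $h(m)\coloneqq\sum_{d\mid m}1/d$.

\section{Preliminaries}\label{sec:prelim}

For a partition $\lambda$ with $c_d$ parts equal to $d$, let $|\lambda|$ be the sum of its parts and let $z_\lambda\coloneqq\prod_dd^{c_d}c_d!$. We begin with Cauchy's formula.

\begin{fact}\label{fact:cauchy}
If $|\lambda|=n$, then $\pi_n$ has cycle type $\lambda$ with probability $1/z_\lambda$. If $\lambda$ has $k$ parts, then $1/z_\lambda$ is the sum of $1/(k!\,d_1\cdots d_k)$ over the distinct orderings $(d_1,\ldots,d_k)$ of its parts.
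\end{fact}

The cycle containing a given point has uniformly distributed length. With the convention $\ord(\pi_0)=1$, this gives the recursion
\begin{equation}\label{eq:rec}
p_n(m)=\frac1n\sum_{0\le r<n}\P\bigl(\lcm(\ord(\pi_r),n-r)=m\bigr)
\end{equation}
and the bound $p_n(m)\le\tau(m)/n$ (see \cite[Corollary 2.2]{beker1}). Keeping one term of \eqref{eq:rec}, we get
\begin{equation}\label{eq:addcycle}
p_n\bigl(\lcm(m,n-r)\bigr)\ge\frac{p_r(m)}{n}\qquad(0\le r<n).
\end{equation}
We write $Q_n(m)\coloneqq\sum_{r=1}^np_r(m)$.

\begin{lemma}\label{lm:transfer}
Let $m,n\in\N$, $n'\in[n]$ and $x\ge1$. Then
\begin{enumerate}[(i)]
\item $p_n(m)\ge n^{-J_n(m)-1}Q_n(m)$;
\item there exists $a\in[n]$ such that $p_n(am)\ge Q_{n'}(m)/(nn')$;
\item $\sum_{m'\ge x}Q_n(m')\le n^2\,\P(\ord(\pi_n)\ge x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose $r\le n$ with $p_r(m)\ge Q_n(m)/n$, write $n-r$ as a sum of at most $J_n(m)$ divisors of $m$, and apply \eqref{eq:addcycle} once for each of them. For (ii), choose $r\le n'$ with $p_r(m)\ge Q_{n'}(m)/n'$. If $r=n$ take $a=1$, and otherwise apply \eqref{eq:addcycle}. Finally, \eqref{eq:rec} gives $\P(\ord(\pi_n)\ge x)\ge\P(\ord(\pi_r)\ge x)/n$ for each $r\le n$, and (iii) follows by summing over $r$.
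\end{proof}

We call the maximal prime power divisors of $m$ its \emph{components}, and denote their sum by $\ell(m)$. A \emph{splitting} of $m$ is a set of pairwise coprime integers greater than $1$ with product $m$. We identify it with the corresponding partition of the set of components into blocks. A splitting is \emph{admissible} if the sum of its elements is at most $n$. Given a permutation of order $m$, we may assign each component to a cycle whose length it divides. This shows that $m\in\cO_n$ if and only if $\ell(m)\le n$, and that $\kappa_n(m)$ is the least size of an admissible splitting. In particular,
\begin{equation}\label{eq:kappa}
\frac{\log m}{L}\le\kappa_n(m)\le\omega(m).
\end{equation}

We use the following standard estimates, in which $w=\omega(m)$; see \cite[Chapter 6]{debruijn} and \cite[Part I]{tenenbaum}. We have $B_w\le wB_{w-1}$, so that $B_w\le w!\le m$ and both terms of $\Phi_n(m)$ are non-negative. For $w\ge3$,
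\begin{align}
\log B_w&=w\log w-w\log\log w+O(w),\label{eq:bell}\\
\log m&\ge w\log w+w\log\log w-O(w).\label{eq:primorial}
\end{align}
The latter holds because the $i$-th prime is $\asymp i\log i$, and it is an equality up to $O(w)$ if $m$ is the product of the first $w$ primes. Both $\omega(m)$ and $\log\tau(m)$ are $O(\log m/\log\log m)$, and Mertens' theorem gives $h(m)\ll\log(w+1)$ for $m>1$.

Define
\[f_n(y)\coloneqq\Bigl(\frac{2\log\log y}{\log y}+\frac{\log y}{L}\Bigr)y,\]
which is increasing in $y$ once $y$ exceeds an absolute constant.

\begin{lemma}\label{lm:phi}
As $m\to\infty$ with $m\in\cO_n$, we have $\Phi_n(m)\ge(1-o(1))f_n(\log m)$. In particular, $\omega(m)=o(\Phi_n(m))$.
\end{lemma}
\begin{proof}
Let $y=\log m$ and $w=\omega(m)$. Landau's theorem gives $f_n(y)\le(1/2+o(1))y$. If $w\log w\le y/3$, then $\Phi_n(m)\ge2y/3$ and we are done. Otherwise $\log w\sim\log y$, so \eqref{eq:kappa} gives $\kappa_n(m)\log w\ge(1-o(1))y\log y/L$. Write $y=w\log w+w\log\log w+D$, where $D\ge-O(w)$ by \eqref{eq:primorial}, and put $\delta=2\log\log y/\log y$. By \eqref{eq:bell},
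\[y-\log B_w=2w\log\log w+D+O(w),\qquad\text{whereas}\qquad\delta y=(2+o(1))w\log\log w+\delta D.\]
Since $\delta D\le D+O(w)$, it follows that $y-\log B_w\ge(1-o(1))\delta y$. This proves the first statement, and the second follows from $w\ll y/\log y$.
\end{proof}

The last lemma records two well-known ways of writing integers as sums of divisors.

\begin{lemma}\label{lm:J}
Let $n$ be sufficiently large. If $m$ has a divisor $d\ge n$ with no prime factor exceeding $G$, then $J_n(m)\le\lceil GL\rceil$. If $m$ is divisible by all positive integers up to $2L$, then $J_n(m)\ll L/\log L$.
\end{lemma}
\begin{proof}
In the first case, building up $d$ one prime at a time shows that for each $r\in[n]$ there is a divisor of $m$ in $(r/G,r]$. Subtracting such divisors greedily, we are left with less than $ne^{-j/G}$ after $j$ steps. In the second case, let $t_1<\dots<t_k$ be the primes up to $2L$. Their product exceeds $n$, so each $r\in[n]$ has a mixed radix expansion $r=\sum_ia_it_{i+1}\cdots t_k$ with $0\le a_i<t_i$. Every non-zero term divides $m$, and $k\ll L/\log L$.
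\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section we abbreviate $w=\omega(m)$, $\kappa=\kappa_n(m)$ and $\Phi=\Phi_n(m)$. Asymptotic statements refer to $m\to\infty$ with $m\in\cO_n$. We begin with the upper bound.

\begin{proposition}\label{prop:upper}
We have $Q_n(m)\le\exp(-(1-o(1))\Phi)$.
\end{proposition}
\begin{proof}
By Fact \ref{fact:cauchy},
\[Q_n(m)=\sum_{k\ge\kappa}\frac1{k!}\sum_{\substack{d_1+\dots+d_k\le n\\\lcm(d_1,\ldots,d_k)=m}}\frac1{d_1\cdots d_k}.\]
For each term of the inner sum, assign every component of $m$ to some $d_i$ that it divides. There are $k^w$ possible assignments. Given one of them, we have $d_i=e_is_i$, where $e_i$ is the product of the components assigned to $d_i$ and $s_i\mid m$. As $e_1\cdots e_k=m$, we obtain
\[Q_n(m)\le\frac1m\sum_{k\ge\kappa}\frac{k^wh(m)^k}{k!}.\]
If $w\le2$, this is $O(1/m)$ and $\Phi=\log m+O(1)$. Suppose that $w\ge3$ and fix $\eps\in(0,1/2)$. For $k\ge\kappa$ we have
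\[\frac{(\eps k\log w)^w}{w!}\le w^{\eps k},\qquad1\le w^{(1-2\eps)(k-\kappa)}.\]
Hence
\[Q_n(m)\le\frac{w!}{m(\eps\log w)^w}\,w^{-(1-2\eps)\kappa}\exp\bigl(h(m)w^{1-\eps}\bigr).\]
By \eqref{eq:bell} and the bound $h(m)\ll\log w$, this is at most $\exp(-(1-2\eps)\Phi+O_\eps(w))$. Since $w=o(\Phi)$ and $\eps$ is arbitrary, the proposition follows.
\end{proof}

Let $F$ be the number of admissible splittings of $m$. The elements of a splitting are distinct, so by Fact \ref{fact:cauchy} each admissible splitting contributes $1/m$ to $Q_n(m)$. Thus $Q_n(m)\ge F/m$, and the lower bound in \eqref{eq:main1} will follow from the next proposition.

\begin{proposition}\label{prop:count}
We have $\log F\ge\log B_w-\kappa\log w-o(\Phi)$.
\end{proposition}

Define the \emph{excess} of a non-empty block to be the product of its elements minus their sum, and give the empty block excess $0$. A splitting is admissible if and only if the total excess of its blocks is at most $n-\ell(m)$. Singletons have excess $0$. Since $a+b\le ab$ for $a,b\ge2$, the total excess does not increase if we delete an element from a block or cut a block in two. Nor does it increase if we replace an element by a smaller integer which is at least $2$. Finally, $a+b\le\frac56ab$ for coprime $a,b\ge2$, so a block with at least two elements has excess at least one sixth of its product.

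We prove two lower bounds for $F$. The first is valid for all $m$.

\begin{lemma}\label{lm:grouping}
If $w$ is sufficiently large, then $\log F\ge(w-\kappa)\log w-O(w\log\log w)$.
\end{lemma}
\begin{proof}
Put $b=\lceil\log w\rceil$ and $s=\lfloor w/b\rfloor$. Take an admissible splitting with $\kappa$ blocks and cut these into pieces of size at most $b$. This gives an admissible splitting with blocks $A_1,\ldots,A_k$, where $k\le\kappa+w/b$. Let $G_1$ consist of the $s$ smallest components, let $G_2$ consist of the next $s$, and so on up to $G_b$.

Choose bijections $\phi_j\colon G_{j+1}\to G_j$ for $1\le j<b$, and define
\[A_i'\coloneqq\bigcup_{j=1}^{b-1}\phi_j(A_i\cap G_{j+1}).\]
The block $A_i'$ is obtained from $A_i$ by deleting some elements and decreasing the others, so its excess is at most that of $A_i$. The non-empty sets $A_i'$ partition $G_1\cup\dots\cup G_{b-1}$. Adding the remaining components as singletons, we therefore obtain an admissible splitting.

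There are $s!^{\,b-1}$ choices of bijections. A given list $(A_1',\ldots,A_k')$ arises from at most $\prod_i|A_i|!\le b^w$ of them. A given splitting arises from at most $(w+1)^k$ lists, since each $A_i'$ is either empty or one of its blocks. Hence
\[\log F\ge(b-1)\log s!-w\log b-k\log(w+1).\]
We have $(b-1)s=w-O(w/\log w)$ and $\log s=\log w-O(\log\log w)$, while $k\log(w+1)\le\kappa\log w+O(w)$. The lemma follows.
\end{proof}

The error term in Lemma \ref{lm:grouping} is too large only when $\Phi\ll w\log\log w$. In that case nearly all components have size $w^{1+o(1)}$, and they can be grouped almost arbitrarily.

\begin{lemma}\label{lm:regular}
If $w\to\infty$ and $\Phi\ll w\log\log w$, then $\log F\ge\log B_w-\kappa\log w-o(\Phi)$.
\end{lemma}
\begin{proof}
Fix $\eps\in(0,1/10)$ and put $U=\min(w/\kappa,\log w)$. Since $\kappa\log w\le\Phi$, we have $U\to\infty$.

We first show that there is room for blocks of nearly $U$ components. For large $w$, at least $(1-\eps)w$ components exceed $w^{1-\eps}$. In an admissible splitting of size $\kappa$, some block contains at least $(1-\eps)U$ of them. Considering its excess, we find that
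\[n-\ell(m)\ge\tfrac16w^{(1-2\eps)U}\ge w\cdot w^{(1-3\eps)U}.\]
Consequently, a splitting is admissible whenever each of its blocks is a singleton or has product at most $w^{(1-3\eps)U}$.

Let $t_1<\dots<t_w$ be the components. The numbers $\log(t_i/i)$ are non-negative and have sum $\log(m/w!)\le\Phi$. Hence, for any $\eta>0$, at most $\Phi/(\eta\log w)$ components exceed $w^{1+\eta}$. Divide the components into three classes according to whether
\[t_i\le w^{1+\eps},\qquad w^{1+\eps}<t_i\le w^{\sqrt U},\qquad\text{or}\qquad t_i>w^{\sqrt U},\]
and let $s_1,s_2,s_3$ be the sizes of these classes. Then $s_2\log w\le\Phi/\eps$ and $s_3\log w=o(\Phi)$. Partition the first class in any way into blocks of size at most $v_1=\lfloor(1-4\eps)U\rfloor$, partition the second in any way into blocks of size at most $v_2=\lfloor\sqrt U/2\rfloor$, and leave the third as singletons. By the previous paragraph, all of these splittings are admissible.

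If $s\le w$ and $1\le v\le\log w$, then a set of size $s$ has at least $s!(\log w)^{-s}w^{-s/v-1}$ partitions into blocks of size at most $v$. Indeed, we may list its elements in any order and cut the list after every $v$ entries, and each partition arises at most $v^s\lceil s/v\rceil!$ times. Using $s_1!s_2!\ge w!\,3^{-w}w^{-s_3}$, we deduce that
\[\log F\ge w\log w-w\log\log w-\Bigl(\frac{w}{v_1}+\frac{s_2}{v_2}+s_3\Bigr)\log w-O(w).\]
Here $(s_2/v_2+s_3)\log w=o(\Phi)$, and
\[\frac{w\log w}{v_1}\le(1+O(\eps))\frac{w\log w}{U}\le(1+O(\eps))(\kappa\log w+w).\]
By \eqref{eq:bell} and Lemma \ref{lm:phi}, it follows that $\log F\ge\log B_w-\kappa\log w-O(\eps\Phi)-o(\Phi)$. As $\eps$ is arbitrary, this is what we need.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
It suffices to show that every sequence of pairs $(m,n)$ with $m\to\infty$ has a subsequence along which the claim holds. If $w$ is bounded, the claim follows from $F\ge1$ and $\Phi\to\infty$. We may thus assume that $w\to\infty$ and that $\Phi/(w\log\log w)$ either tends to infinity or is bounded. Lemma \ref{lm:grouping} applies in the first case and Lemma \ref{lm:regular} in the second.
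\end{proof}

We can now complete the proof of Theorem \ref{thm:main}. Propositions \ref{prop:upper} and \ref{prop:count} give \eqref{eq:main1}. Together with Lemma \ref{lm:transfer}(i) and the trivial bound $p_n(m)\le Q_n(m)$, this gives \eqref{eq:main2}. The lower bound in \eqref{eq:main3} follows from Lemma \ref{lm:transfer}(ii).

For the upper bound in \eqref{eq:main3}, suppose that $a\le n$ and $am\in\cO_n$, and write $\omega(am)=w+j$. Taking greatest common divisors with $m$ and discarding ones turns an admissible splitting of $am$ into one of $m$, so $\kappa_n(am)\ge\kappa$. Since $a$ has at least $j$ distinct prime factors,
\[\frac{B_{w+j}}{B_w}\le\frac{(w+j)!}{w!}\le2^{w+j}j!\le2^wa^2.\]
Hence $\Phi_n(am)\ge\Phi-w-L$, and it remains to apply Proposition \ref{prop:upper} to $am$. \qed

\begin{proof}[Proof of Corollary \ref{cor:pointwise}]
Let $y=\log m$, so that $\Phi\gg y\log\log y/\log y$ by Lemma \ref{lm:phi}. By Lemma \ref{lm:J}, we have $J_n(m)L\ll y/L\ll y/\log y$ in case (i) and $J_n(m)L\ll L^2/\log L\ll y/\log y$ in case (ii). In both cases \eqref{eq:pointwise} follows from \eqref{eq:main2}.

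For the last statement, call $m$ exceptional if $p_n(m)<n^{-3}Q_n(m)$. By Lemma \ref{lm:transfer}(iii), the probability that $\ord(\pi_n)$ is exceptional and at least $x$ does not exceed $\P(\ord(\pi_n)\ge x)/n$. If $m\ge x$, then $L=o(\Phi)$, so \eqref{eq:main1} implies \eqref{eq:pointwise} whenever $m$ is not exceptional.
\end{proof}

\section{Proof of Theorem \ref{thm:popular}}\label{sec:popular}

Put $y=\log x$. Part (i) asserts that $\log(1/M(n,x))\sim L+f_n(y)$. We start with the upper bound for $M(n,x)$, which follows from the next proposition because $f_n$ is increasing.

\begin{proposition}\label{prop:universal}
As $m\to\infty$ with $m\in\cO_n$, we have
\[p_n(m)\le\exp\bigl(-(1-o(1))(L+f_n(\log m))\bigr).\]
\end{proposition}
\begin{proof}
Let $z=\log m$. If $z\ge L^2$, then $L=o(f_n(z))$, and we apply Proposition \ref{prop:upper} and Lemma \ref{lm:phi}. If $z\le2L$, then $f_n(z)=o(L)$ and $p_n(m)\le\tau(m)/n=n^{-1+o(1)}$. Suppose finally that $2L<z<L^2$. If $\lcm(m',n-r)=m$ with $0\le r<n$, then $m'$ is a divisor of $m$ with $m'\ge m/n>n$. Hence \eqref{eq:rec}, Proposition \ref{prop:upper} and Lemma \ref{lm:phi} give
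\[p_n(m)\le\frac1n\sum_{\substack{m'\mid m\\m'\ge m/n}}Q_n(m')\le\frac{\tau(m)}{n}\exp\bigl(-(1-o(1))f_n(z-L)\bigr).\]
Now $\log\tau(m)\ll z/\log z=o(f_n(z))$. Also $f_n(z-L)=f_n(z)-o(L)$, since the derivative of $f_n$ is $o(1)$ on $[L,L^2]$. The claim follows.
\end{proof}

For the upper bound in part (ii), let $v=\lfloor u_0\rfloor-1$. Take any $m\in\cO_n$ with $m\ge x$, and put $z=\log m$ and $w=\omega(m)$. By Proposition \ref{prop:upper}, it is enough to prove that $\Phi_n(m)\ge(1-o(1))z/v$. If $w\le z/L^2$, then $\log B_w\le wL=o(z)$ and this is clear. Otherwise $w\ge n^{1/u_0-o(1)}$. Since $v+2>u_0$, we can fix $\eps>0$ such that $w^{(1-\eps)(v+2)}\ge n$ for large $n$.

Call a component large if it exceeds $w^{1-\eps}$. In an admissible splitting, the number of blocks with more than $v$ large components is at most $n/w^{(1-\eps)(v+1)}\le w^{1-\eps}$, and each block has $O(L)$ components. All but $O(Lw^{1-\eps})=o(w)$ components are therefore large and lie in blocks with at most $v$ large components. It follows that $\kappa_n(m)\ge(1-o(1))w/v$. As $z\ge w\log w$ by \eqref{eq:primorial}, we conclude that
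\[\Phi_n(m)\ge(z-w\log w)+(1-o(1))\frac{w\log w}{v}\ge(1-o(1))\frac zv.\]

We turn to the lower bounds. Let $m$ be the least product of an initial segment of the primes such that $m\ge x$. By the prime number theorem, its prime factors are at most $2y$ and their number is $w\sim y/\log y$. Let $n'\le n$ be an integer such that
\[v'\coloneqq\Bigl\lfloor\frac{\log n'}{\log(2y)}\Bigr\rfloor-1\ge1.\]
Grouping the prime factors of $m$ into $\lceil w/v'\rceil$ blocks of size at most $v'$ gives a splitting with sum at most $(2y)^{v'+1}\le n'$. Thus $m\in\cO_{n'}$ and $\kappa_{n'}(m)\le w/v'+1$. By \eqref{eq:bell} and the case of equality in \eqref{eq:primorial}, we have $\log(m/B_w)\sim2w\log\log w$. Hence \eqref{eq:main1} and Lemma \ref{lm:transfer}(ii) yield
\begin{equation}\label{eq:lowerM}
\log\frac1{M(n,x)}\le\log(nn')+(1+o(1))\Bigl(\frac{2\log\log y}{\log y}+\frac1{v'}\Bigr)y.
\end{equation}
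In part (i) with $y\ge L^2$ we take $n'=n$, so that $v'\sim u$ and $\log(nn')=o(f_n(y))$. In part (i) with $y<L^2$ we take $n'=\lfloor e^{\sqrt L}\rfloor$, so that $\log(nn')\sim L$ and $1/v'\ll1/\log y$. In part (ii) with $u_0>2$ we take $n'=n$; as $u_0$ is not an integer, $v'=\lfloor u_0\rfloor-1$ for large $n$. In each case \eqref{eq:lowerM} is the required bound.

It remains to consider $u_0=2$. By removing components from $g(n)$ one at a time, we find $m\in\cO_n$ with $x\le m\le nx$. Then $Q_n(m)\ge1/m$, and Lemma \ref{lm:transfer}(ii) gives $M(n,x)\ge1/(n^3x)=x^{-1-o(1)}$. This completes the proof of Theorem \ref{thm:popular}. \qed

\begin{proof}[Proof of Corollary \ref{cor:power}]
If $m\le n$ and $n$ is large, then $p_n(m)\le\tau(m)/n\le m^{-1/2}$. If $m>n$, put $s=\log\log m$. Proposition \ref{prop:universal} gives $p_n(m)\le m^{-(1-o(1))\rho(s)}$, where $\rho(s)=2(\log s)/s+s/L$. For $s\le\sqrt L/\log L$ we have $\rho(s)\gg(\log L)^2/\sqrt L$. For larger $s$, the AM--GM inequality gives
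\[\rho(s)\ge2\sqrt{2(\log s)/L}\ge(2-o(1))\sqrt{(\log L)/L}.\]
This proves the lower bound on $\alpha_n$. The upper bound follows from Theorem \ref{thm:popular}(i) with $\log\log x=\sqrt{L\log L}$.
\end{proof}

\section{Proof of Theorem \ref{thm:renyi}}\label{sec:renyi}

In this section $q\in(0,1)$ is fixed, implied constants may depend on $q$, and $n\to\infty$. Define $X$ and $K$ by
\[X^{2-q}=\frac{qnL}{(1-q)(2-q)I_q},\qquad K=\frac{I_qX^{1-q}}{\log X}.\]
Then $\log X\sim L/(2-q)$ and
\begin{equation}\label{eq:saddle}
qn/X\sim(1-q)K.
\end{equation}
Substituting the value of $X$, we see that Theorem \ref{thm:renyi} is equivalent to
\[\log\sum_mp_n(m)^q\sim(2-q)K.\]
We also fix
\[\eps=\frac{1-q}{10},\qquad Y=X^{1-2\eps},\qquad N=XL^2,\qquad S=N/Y,\]
and note that $S<Y$ for large $n$ and $S=o(K)$.

Suppose that $X'\asymp X$ and that $H$ is a fixed positive continuous function on $(0,\infty)$ with $H(v)\ll v^{-a}e^{-bv}$ for some $a<1$ and $b>0$. Then
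\begin{equation}\label{eq:pnt}
\sum_{t>Y}H(t/X')\sim\frac{X'}{\log X}\int_0^\infty H(v)\,dv,
\end{equation}
where $t$ runs either over primes or over prime powers. To see this, apply the prime number theorem on $[\delta X',X'/\delta]$ and Chebyshev's upper bound on the remaining dyadic intervals, and let $\delta\to0$. The function $\psi$ is decreasing, with $\psi(v)\sim\log(1/v)/v$ as $v\to0$ and $\psi(v)\sim e^{-v}/v$ as $v\to\infty$. Hence \eqref{eq:pnt} applies to $H=\psi^q$. The relevance of $\psi$ comes from the identity
\begin{equation}\label{eq:mu}
\mu_t(X')\coloneqq\sum_{s\ge1}\frac{e^{-st/X'}}{st}=\frac{\psi(t/X')}{X'}.
\end{equation}
This quantity is $o(1)$ uniformly for $t>Y$.

\begin{proposition}\label{prop:renyiupper}
We have $\log\sum_mp_n(m)^q\le(2-q+o(1))K$.
\end{proposition}
\begin{proof}
Give each partition $\lambda$, including the empty one, the weight $e^{-|\lambda|/X}/z_\lambda$. For $D\subseteq\N$, let $W_D(m)$ be the total weight of the partitions whose parts lie in $D$ and have least common multiple $m$, and put $Z(D)=\sum_mW_D(m)^q$. Since $p_n(m)\le e^{n/X}W_\N(m)$, by \eqref{eq:saddle} it suffices to prove that $\log Z(\N)\le(1+o(1))K$.

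We repeatedly use the inequality $(\sum a_i)^q\le\sum a_i^q$ for $a_i\ge0$. Applied to the bound $W_{D\cup D'}(m)\le\sum_{\lcm(a,b)=m}W_D(a)W_{D'}(b)$, it gives
\begin{equation}\label{eq:submult}
Z(D\cup D')\le Z(D)Z(D').
\end{equation}
We divide the possible cycle lengths into three sets.

First, let $D_0=\{d\in\N: d\le X^{1-\eps}\text{ or }d>N\}$. Treating each partition separately, we get
\[\log Z(D_0)\le\sum_{d\in D_0}\sum_{j\ge1}\Bigl(\frac{e^{-jd/X}}{d^jj!}\Bigr)^q\ll\sum_{d\in D_0}\frac{e^{-qd/X}}{d^q}\ll X^{(1-\eps)(1-q)}=o(K).\]

Next, let $D_1$ be the set of $d\le N$ having a component $t>Y$. Then $d=st$ with $s\le S$ and $\gcd(s,t)=1$, and this representation is unique as $S<Y$. The least common multiple of a partition with parts in $D_1$ is determined by the set $R$ of values of $t$ and the set of values of $s$ which occur in it. There are at most $2^S$ choices for the latter set. The partitions with a given $R$ have total weight at most $\prod_{t\in R}(e^{\mu_t}-1)$, where $\mu_t=\mu_t(X)$. Therefore, by \eqref{eq:pnt} and \eqref{eq:mu},
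\[\log Z(D_1)\le S+\sum_{t>Y}(e^{\mu_t}-1)^q=(1+o(1))K.\]

Finally, let $D_2=\N\setminus(D_0\cup D_1)$. We must show that $\log Z(D_2)=o(K)$. Each $d\in D_2$ is a product of coprime integers $a,b\ge X^\eps$. Indeed, if $d$ has a component which is at least $X^\eps$, we take this as $a$ and note that $d/a>X^{1-\eps}/Y=X^\eps$. Otherwise we multiply components until their product $a$ first reaches $X^\eps$, and then $d/a>X^{1-3\eps}$. Thus $D_2$ is covered by $O(L^2)$ sets of the form
\[D=\{ab: A\le a<2A,\ B\le b<2B,\ \gcd(a,b)=1\},\]
where $A,B$ are powers of two with $A,B\ge X^\eps/2$ and $AB\le N$.

Fix such a set $D$ and an integer $j\ge1$. For a set $U$, let $\alpha(U)$ be the sum of $1/(a_1\cdots a_j)$ over all $j$-tuples of integers in $[A,2A)$ whose set of entries is $U$. Define $\beta(V)$ in the same way using $[B,2B)$. If $\gcd(a_i,b_i)=1$ for all $i$, then the least common multiple of the products $a_ib_i$ is that of all the $a_i$ and $b_i$ together, regardless of how they are paired. By Fact \ref{fact:cauchy}, the partitions with $j$ parts therefore contribute at most
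\[\frac1{j!}\sum_{\lcm(U\cup V)=m}\alpha(U)\beta(V)\]
to $W_D(m)$. We have $\sum_U\alpha(U)\le1$, and there are at most $\binom{A+j}{j}\le(e(1+A/j))^j$ non-zero terms in this sum. Hölder's inequality gives $\sum_U\alpha(U)^q\le(e(1+A/j))^{(1-q)j}$, and similarly for $\beta$. Consequently $Z(D)\le1+\sum_{j\ge1}\gamma_j^j$, where
\[\gamma_j=\frac{e^2}{j^q}\Bigl(1+\frac Aj\Bigr)^{1-q}\Bigl(1+\frac Bj\Bigr)^{1-q}\ll\frac1{j^q}+\frac{(NX^{-\eps})^{1-q}}{j}+\frac{N^{1-q}}{j^{2-q}}.\]
Let $j_0=X^{(1-q)(1-\eps/2)}$. Since $(2-q)(1-\eps/2)>1$, all three terms on the right are $o(1)$ for $j\ge j_0$. For $j<j_0$ we have $\gamma_j\le n^{O(1)}$. Hence $\log Z(D)\ll j_0L$, and \eqref{eq:submult} gives $\log Z(D_2)\ll j_0L^3=o(K)$. One more application of \eqref{eq:submult} completes the proof.
\end{proof}

\begin{proposition}\label{prop:renyilower}
We have $\log\sum_mp_n(m)^q\ge(2-q-o(1))K$.
\end{proposition}
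\begin{proof}
Fix $\eta\in(0,1/3)$, put $X'=(1-\eta)X$, and now write $\mu_t=\mu_t(X')$. For primes $t>Y$, let $\xi_t$ be independent random variables with
\[\P(\xi_t=0)=\frac1{1+\mu_t^q},\qquad\P(\xi_t=st)=\frac{\mu_t^q}{1+\mu_t^q}\cdot\frac{e^{-st/X'}}{st\,\mu_t}\quad(s\in\N).\]
Let $\mathcal R=\{t:\xi_t\ne0\}$, which is almost surely finite, and let $T=\sum_t\xi_t$. We claim that the event
\[\mathcal G=\{(1-3\eta)n\le T<n\text{ and }\xi_t\le N\text{ for all }t\}\]
has probability $1-o(1)$.

Since $1/(e^v-1)=-\psi(v)-v\psi'(v)$, integration by parts gives
\[\int_0^\infty\frac{\psi(v)^{q-1}}{e^v-1}\,dv=\frac{1-q}{q}I_q.\]
Writing $v_t=t/X'$ and using \eqref{eq:pnt} and \eqref{eq:saddle}, we obtain
\[\E T\sim(X')^{1-q}\sum_{t>Y}\frac{\psi(v_t)^{q-1}}{e^{v_t}-1}\sim\frac{1-q}{q}\cdot\frac{I_q(X')^{2-q}}{\log X}\sim(1-\eta)^{2-q}n,\]
where $1-2\eta<(1-\eta)^{2-q}<1$. In the same way,
\[\operatorname{Var}T\le\sum_{t>Y}\E\xi_t^2\le(X')^{2-q}\sum_{t>Y}\frac{\psi(v_t)^{q-1}v_te^{v_t}}{(e^{v_t}-1)^2}\ll Xn=o(n^2).\]
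Let $\nu_t\le\mu_t$ be the part of the sum in \eqref{eq:mu} with $st>N$. Then
\[\sum_{t>Y}\P(\xi_t>N)\le\sum_{t>Y}\mu_t^{q-1}\nu_t\le\sum_{t>Y}\nu_t^q\le\sum_{d>N}\omega(d)e^{-qd/X}=o(1).\]
The claim now follows from Chebyshev's inequality.

On $\mathcal G$, each non-zero $\xi_t$ equals $st$ with $s\le S<Y$. These numbers are therefore distinct, and they form a partition $\lambda$ of $T$ with $z_\lambda=\prod_{t\in\mathcal R}\xi_t$. The prime factors of their least common multiple which exceed $Y$ are exactly the elements of $\mathcal R$. Fix a finite set $R$ with $\P(\mathcal G\mid\mathcal R=R)>0$. Conditionally on $\mathcal R=R$, such a partition $\lambda$ occurs with probability $e^{-|\lambda|/X'}/(z_\lambda\prod_{t\in R}\mu_t)$. Thus the sum of $1/z_\lambda$ over the partitions arising from $\mathcal G\cap\{\mathcal R=R\}$ is at least
\[\Lambda_R\coloneqq e^{(1-3\eta)n/X}\,\P(\mathcal G\mid\mathcal R=R)\prod_{t\in R}\mu_t.\]
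Among these partitions, $|\lambda|$ takes at most $n$ values and the least common multiple takes at most $2^S$ values. Hence there are $r<n$ and $m_R'$ such that $p_r(m_R')\ge\Lambda_R/(2^Sn)$, and such that $R$ is the set of prime factors of $m_R'$ exceeding $Y$. By \eqref{eq:addcycle}, the integer $m_R=\lcm(m_R',n-r)$ satisfies $p_n(m_R)\ge\Lambda_R/(2^Sn^2)$.

The set $R$ can be recovered from $m_R$ and the integer $m_R/m_R'\le n$, so the map $R\mapsto m_R$ is at most $n$-to-one. Also $\P(\mathcal R=R)=\prod_{t\in R}\mu_t^q\big/\prod_{t>Y}(1+\mu_t^q)$. Using $a^q\ge a$ for $a\in[0,1]$, we conclude that
\[\sum_mp_n(m)^q\ge\frac1{2^Sn^3}\sum_R\Lambda_R^q\ge\frac{e^{(1-3\eta)qn/X}}{2^Sn^3}\,\P(\mathcal G)\prod_{t>Y}(1+\mu_t^q).\]
By \eqref{eq:saddle} and \eqref{eq:pnt}, the logarithm of the right-hand side is
\[\bigl((1-3\eta)(1-q)+(1-\eta)^{1-q}+o(1)\bigr)K.\]
Letting $\eta\to0$ proves the proposition.
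\end{proof}

Propositions \ref{prop:renyiupper} and \ref{prop:renyilower} together prove Theorem \ref{thm:renyi}.

\begin{proof}[Proof of Corollary \ref{cor:ranked}]
If $\theta=0$, the upper bound follows from $p_n^{(j)}\le1/j$. If $\theta>0$, fix any $q$ with $\frac{1-2\theta}{1-\theta}<q<1$. Then $\frac{1-q}{2-q}<\theta$, so Theorem \ref{thm:renyi} gives $j\,(p_n^{(j)})^q\le\sum_mp_n(m)^q=j^{o(1)}$. Letting $q$ decrease to $\frac{1-2\theta}{1-\theta}$ proves the upper bound.

For the lower bound, fix $\eta>0$ and put $k=\lceil(1+\eta)\log j/((1-2\theta)L)\rceil$. Then $k\to\infty$ and $k=n^{\theta+o(1)}$. The number of products $m$ of $k$ distinct primes up to $n/k$ is at least $n^{(1-2\theta-o(1))k}$, which exceeds $nj$ for large $n$. Each of them satisfies $Q_n(m)\ge1/m\ge(k/n)^k$. By Lemma \ref{lm:transfer}(ii), each has a multiple $am$ with $a\le n$ and $p_n(am)\ge n^{-2}(k/n)^k$, and at least $j$ of these multiples are distinct. Hence
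\[p_n^{(j)}\ge n^{-(1-\theta+o(1))k}=j^{-(1+\eta)\frac{1-\theta}{1-2\theta}+o(1)},\]
and it remains to let $\eta\to0$.
\end{proof}

\end{document}
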